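\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{A Simple Translation of Alternating Weak B\"uchi Automata to Unambiguous B\"uchi Automata with $4^n$ States}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A simple translation of AWAs to UBAs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
\keywords{B\"uchi automata, alternating weak automata, unambiguity, breakpoint construction}
\hideLIPIcs
\nolinenumbers

\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\dual}[1]{\widehat{#1}}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\vertex}[2]{\langle #1,#2\rangle}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\tpo}{\mathsf{tpo}}

\begin{document}

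\maketitle

\begin{abstract}
We give a short proof that an alternating weak B\"uchi automaton (AWA) can be translated to an unambiguous B\"uchi automaton (UBA) of singly exponential size.
Li, Schewe, and Vardi proved this with a bound of $\bigO(\tpo(n))$ states, where $\tpo(n)$, roughly $(0.53n)^n$, counts the total preorders on the $n$ states of the AWA.
We show that no order on the states is needed.
A breakpoint construction becomes unambiguous once it verifies that each breakpoint could not have come \emph{one step earlier}, and one additional set of states suffices for this.
The proof rests on one recurrence and one lemma about it.
It also gives a stronger result: the UBA has at most $4^n$ states.
\end{abstract}

\section{Introduction}

B\"uchi automata~\cite{Buc62} link temporal specifications to the algorithms that verify them~\cite{VW86}.
A specification is most easily turned into an \emph{alternating} automaton, whose transitions may use conjunctions as well as disjunctions.
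Linear Temporal Logic leads to alternating \emph{very weak} automata (AVAs)~\cite{GO01}, and Linear Dynamic Logic to the larger class of alternating \emph{weak} automata (AWAs); see~\cite{LSV23}.
Verification algorithms, on the other hand, prefer restricted forms of branching.
Markov chains, for example, can be analysed in polynomial time against \emph{unambiguous} B\"uchi automata (UBAs), which are nondeterministic but never have two accepting runs on the same word~\cite{BKKKMW16}.

Li, Schewe, and Vardi~\cite{LSV23} connected the two models.
Their main theorem states that every AWA with $n$ states has an equivalent UBA with $\bigO(\tpo(n))$ states, where $\tpo(n)$ is the number of total preorders on $n$ elements.
Their automaton guesses, at each position, the states from which the rest of the word is accepted.
Only one guess is right, so the difficulty is to \emph{verify} it in only one way.
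The breakpoint construction~\cite{MH84} verifies it in many ways, because both the positions of the breakpoints and the choices between them are free.

To remove this freedom, they define distance functions and prove them unique, abstract these to total preorders and prove those unique, and obtain a UBA with $\bigO(n\cdot\tpo(n))$ states.
A second automaton, with a simulation argument and a further uniqueness proof, then gives the final bound.

This paper removes the freedom more directly.
Fix a deadline $t$.
The set $Y$ of \emph{all} guessed states that can force a visit to an accepting state by time $t$ is computed backwards from $t$, so it involves no choice.
The same holds for the set $Z$ that belongs to the deadline $t-1$.
A phase of the breakpoint construction can end at $t$, and no earlier, exactly if at its start $Y$ is the whole guess and $Z$ is not.
An automaton that stores the guess, $Y$, and $Z$ can therefore insist on the earliest breakpoints, and these are unique (Section~\ref{sec:translation}).

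The resulting UBA has at most $4^n-3^n+2^n$ states (Section~\ref{sec:complexity}).
This is at most $4\cdot\tpo(n)$ for every $n$, so we recover the theorem of~\cite{LSV23}, including the constant in its proof, and lower the bound from $2^{\bigO(n\log n)}$ to $2^{\bigO(n)}$.
The only results we use without proof are K\"onig's lemma and the classical fact that dualising an AWA complements its language.

\medskip
\noindent\textbf{Related work. }
Breakpoints are due to Miyano and Hayashi~\cite{MH84}.
Bustan, Rubin, and Vardi~\cite{BRV04} guess the exact set of states that accept the suffix, and verify it with breakpoints for the AWA and its dual.
Their automaton, which can be ambiguous, is the starting point of both~\cite{LSV23} and this paper.

Our closest predecessor is the second construction of~\cite[Section~4]{LSV23}.
Its breakpoints also come as early as possible, and it merges the states that miss the next breakpoint into one class, while it keeps the others ordered by distance.
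Our sets $Y$ and $Z$ are, in essence, two consecutive sublevel sets of such a distance function.
What we add is the observation that these two sets can be maintained without the others and already pin down the breakpoint.
Evaluating an alternating automaton backwards on sets of states is familiar from finite words~\cite{CKS81}.

Earlier, Preugschat and Wilke~\cite{PW17} translated AWAs to backward deterministic automata~\cite{CM03}, which satisfy a stronger form of unambiguity.
They assign ranks to states, renormalise the ranks in every step, and argue by induction over the strongly connected components.
This gives at most $(n+1)^n$ states and a generalised B\"uchi condition with $n$ sets of transitions.
Our proof needs none of these steps, and we are not aware of an earlier $2^{\bigO(n)}$ translation of AWAs to UBAs.

\section{Preliminaries}

Let $\mathcal{B}^+(Q)$ be the set of formulas built from elements of $Q$ with $\land$ and $\lor$.
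We write $S\models\theta$ if $\theta$ holds when exactly the elements of $S$ are true.
This relation is monotone in $S$, and the empty set satisfies no formula.
As in~\cite{LSV23}, the constants true and false are represented by an accepting and a rejecting sink state; this does not affect our bound (Remark~\ref{rem:constants}).
For $w\in\Sigma^\omega$ and $i\in\naturals=\{0,1,\ldots\}$, we write $w[i]$ for the letter at position $i$ and $w[i\cdots]$ for the suffix that starts there.

An \emph{alternating B\"uchi automaton} $\A=(\Sigma,Q,\iota,\delta,F)$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, an initial state $\iota\in Q$, a transition function $\delta\colon Q\times\Sigma\to\mathcal{B}^+(Q)$, and a set $F\subseteq Q$ of accepting states.
A \emph{run DAG} over $w$ is a graph whose vertices are pairs $\vertex{q}{i}\in Q\times\naturals$, such that the successors of each vertex $\vertex{q}{i}$ form a set $S\times\{i+1\}$ with $S\models\delta(q,w[i])$.
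We call $i$ the \emph{level} of $\vertex{q}{i}$.
The DAG is \emph{accepting} if each of its infinite paths visits $F$ infinitely often.
We say that $\A$ \emph{accepts $w[i\cdots]$ from $q$} if $\vertex{q}{i}$ is a vertex of some accepting run DAG over $w$.
(Keeping only the part reachable from $\vertex{q}{i}$ gives the usual rooted DAG.)
The language $\lang{\A}$ consists of the words accepted from $\iota$.

The \emph{graph} of $\A$ has an edge from $q$ to each state that occurs in some $\delta(q,\sigma)$.
The automaton is \emph{weak} (an AWA) if every strongly connected component (SCC) of this graph is contained in $F$ or disjoint from $F$.
It is \emph{very weak} (an AVA) if all SCCs are singletons.

The \emph{dual} $\dual{\A}$ of an AWA $\A$ has a fresh copy $\dual{q}$ of each state $q$.
Its formula for $\dual{q}$ and $\sigma$ arises from $\delta(q,\sigma)$ by swapping $\land$ with $\lor$ and replacing every state by its copy.
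The state $\dual{q}$ is accepting iff $q\notin F$.

\begin{lemma}[\cite{MS87,MSS92}]\label{lem:dual}
Let $\A$ be an AWA and $q$ one of its states.
Then $\A$ accepts a word from $q$ if, and only if, $\dual{\A}$ does not accept it from $\dual{q}$.
\end{lemma}

A \emph{nondeterministic B\"uchi automaton} (NBA) has a set of initial states, and its transition function maps a state and a letter to a set of possible successors.
We call its states \emph{macrostates}.
A \emph{macrorun} over $w$ is an infinite sequence of macrostates that starts in an initial one and follows the transitions on $w[0],w[1],\ldots$\,.
It is \emph{accepting} if it visits accepting macrostates infinitely often, and the NBA accepts the words that have such a macrorun.
An NBA is \emph{unambiguous} (a UBA) if no word has two accepting macroruns.

\section{From AWAs to UBAs}
\label{sec:translation}

We fix an AWA $\A=(\Sigma,Q,\iota,\delta,F)$ with $n$ states.
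We first recall the sequence of sets that has to be guessed (Section~\ref{ssec:guesses}).
We then show that it is the only candidate that can be cut into \emph{blocks}, and that the cuts are unique (Section~\ref{ssec:blocks}).
The UBA guesses the sequence together with these cuts (Section~\ref{ssec:automaton}).

\subsection{Unique correct guesses}
\label{ssec:guesses}

To treat acceptance and rejection alike, we work in the disjoint union $\D$ of $\A$ and $\dual{\A}$.
From now on, all run DAGs are those of $\D$.
We write $\delta$ also for the transition function of $\D$, and $G=F\cup\{\dual{q}\mid q\in Q\setminus F\}$ for its set of accepting states.
For a set $S$ of states of $\D$, let
\[
  \pre_\sigma(S)=\{\,q \text{ a state of }\D \mid S\models\delta(q,\sigma)\,\}.
\]
The operator $\pre_\sigma$ is monotone, and $\pre_\sigma(\emptyset)=\emptyset$.

A \emph{guess} is a set of states of $\D$ that contains exactly one of $q$ and $\dual{q}$ for each $q\in Q$.
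Thus all guesses have $n\geq 1$ elements.
A sequence $X_0X_1\cdots$ of guesses is \emph{consistent} with a word $w$ if
\[
  X_i\subseteq\pre_{w[i]}(X_{i+1})\qquad\text{for all }i\in\naturals.
\]

Given $w$, let $T_i$ be the set of states from which $\D$ accepts $w[i\cdots]$.
Each $T_i$ is a guess by Lemma~\ref{lem:dual}; this is our only use of weakness.
We call $T_0T_1\cdots$ the \emph{correct} sequence.
It is consistent with $w$: if $\vertex{q}{i}$ is a vertex of an accepting run DAG, then the states of its successors satisfy $\delta(q,w[i])$ and belong to $T_{i+1}$.
Moreover, $w\in\lang{\A}$ iff $\iota\in T_0$.

\subsection{Unique breakpoints}
\label{ssec:blocks}

Let $X_0X_1\cdots$ be a sequence of guesses that is consistent with $w$.
For each \emph{deadline} $t\geq -1$, we define sets $Y^t_i$ backwards from $t$:
\begin{equation}\label{eq:rec}
  Y^t_i=\emptyset\ \text{ for } i>t,
  \qquad
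  Y^t_i=X_i\cap\big(G\cup\pre_{w[i]}(Y^t_{i+1})\big)\ \text{ for } 0\leq i\leq t.
\end{equation}
Intuitively, $Y^t_i$ holds the states of $X_i$ that can bring every branch to $G$ by position $t$, using guessed states only.
For all $i,t\in\naturals$ we have
\begin{equation}\label{eq:basic}
  Y^t_t=X_t\cap G
  \qquad\text{and}\qquad
  Y^{t-1}_i\subseteq Y^t_i\subseteq X_i.
\end{equation}
The equality holds as $\pre_\sigma(\emptyset)=\emptyset$.
The inclusion $Y^{t-1}_i\subseteq Y^t_i$ is trivial for $i\geq t$, and it passes from $i+1$ to $i<t$ because $\pre_\sigma$ is monotone.

\begin{definition}\label{def:block}
A finite interval $[s,t]$ of positions is a \emph{block} if $Y^t_s=X_s$ and $Y^{t-1}_s\neq X_s$.
\end{definition}

By~\eqref{eq:basic}, this says that $t$ is the least deadline with $Y^t_s=X_s$.
Such a deadline satisfies $t\geq s$, since $X_s\neq\emptyset$.

\begin{lemma}\label{lem:blocks}
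Let $X_0X_1\cdots$ be a sequence of guesses that is consistent with $w$.
Then $\naturals$ has at most one partition into blocks, and it has one if, and only if, the sequence is correct.
\end{lemma}

\begin{proof}
At most one block starts at each position.
The first block of a partition starts at $0$, and each further block starts right after the previous one, so there is at most one partition.

\emph{Suppose that there is a partition.}
We build a run DAG on the vertices $\vertex{q}{i}$ with $q\in X_i$.
Let $[s,t]$ be the block of the partition that contains $i$.
The successors of $\vertex{q}{i}$ are $Y^t_{i+1}\times\{i+1\}$ if $q\in Y^t_i\setminus G$, and $X_{i+1}\times\{i+1\}$ otherwise.
Their states satisfy $\delta(q,w[i])$, by~\eqref{eq:rec} in the first case and by consistency in the second.
A path that crosses a block $[s,t]$ of the partition enters it in $X_s=Y^t_s$, and stays in the sets $Y^t_i$ until it visits $G$.
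As $Y^t_t\subseteq G$, it visits $G$ within the block.
Every infinite path crosses infinitely many blocks, so the DAG is accepting.
Hence $X_i\subseteq T_i$ for all $i$, and equality holds because both sets have $n$ elements.

\emph{Suppose that the sequence is correct.}
It suffices to show that a block starts at every position $s$.
By~\eqref{eq:basic} and the finiteness of $X_s$, this follows if each $q\in X_s$ lies in some $Y^t_s$.
Assume that $q\in X_s$ lies in none, and take an accepting run DAG that contains $\vertex{q}{s}$.
Every vertex $\vertex{p}{i}$ of this DAG has $p\in T_i=X_i$.
So if $i\leq t$ and $p\notin Y^t_i$, then~\eqref{eq:rec} gives $p\notin G$ and $Y^t_{i+1}\not\models\delta(p,w[i])$, and the latter means that some successor of $\vertex{p}{i}$ has its state outside $Y^t_{i+1}$.
Repeating this step from $\vertex{q}{s}$ yields, for every $t\geq s$, a path to level $t$ that avoids $G$.
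By K\"onig's lemma, some infinite path avoids $G$, which is impossible in an accepting DAG.
\end{proof}

\subsection{Unique accepting macroruns}
\label{ssec:automaton}

At a position $i$ of a block $[s,t]$, our automaton is meant to be in the macrostate $(X_i,Y^t_i,Y^{t-1}_i)$.
Its accepting macrostates mark the ends of the blocks.

\begin{definition}\label{def:uba}
The NBA $\U=(\Sigma,Q_u,I_u,\delta_u,F_u)$ is given as follows, where $X$ ranges over the guesses.
\begin{itemize}
  \item $F_u$ consists of the triples $(X,X\cap G,\emptyset)$.
  \item $Q_u$ consists of $F_u$ and the triples $(X,Y,Z)$ with $X\cap G\subseteq Z\subsetneq Y\subseteq X$.
  (The latter are not in $F_u$, as they have $Y\neq X\cap G$.)
  \item $I_u=\{\,(X,Y,Z)\in Q_u\mid \iota\in X \text{ and } Y=X\,\}$.
  \item A macrostate $(X',Y',Z')$ is in $\delta_u\big((X,Y,Z),\sigma\big)$ iff $X\subseteq\pre_\sigma(X')$ and
  \begin{itemize}
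    \item if $(X,Y,Z)\in F_u$, then $Y'=X'$; \hfill (reset)
    \item otherwise, $Y=X\cap\big(G\cup\pre_\sigma(Y')\big)$ and $Z=X\cap\big(G\cup\pre_\sigma(Z')\big)$. \hfill (update)
  \end{itemize}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:correct}
The NBA $\U$ is unambiguous, and $\lang{\U}=\lang{\A}$.
\end{theorem}

\begin{proof}
Let $(X_0,Y_0,Z_0)(X_1,Y_1,Z_1)\cdots$ be an accepting macrorun over $w$.
Then $X_0X_1\cdots$ is consistent with $w$.
Cut $\naturals$ after each position at which the macrorun is in $F_u$, and let $[s,t]$ be one of the resulting intervals.
We have
\begin{equation}\label{eq:run}
  (X_i,Y_i,Z_i)=(X_i,Y^t_i,Y^{t-1}_i)\qquad\text{for all } i\in[s,t].
\end{equation}
Indeed, for $i=t$ both sides equal $(X_t,X_t\cap G,\emptyset)$, and for $s\leq i<t$ the update rule is the recurrence~\eqref{eq:rec} for the deadlines $t$ and $t-1$.
Now $Y_s=X_s$ by the initial condition or the reset rule, and $Z_s\neq X_s$ because $Z\neq X$ in every macrostate.
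So $[s,t]$ is a block.
By Lemma~\ref{lem:blocks}, $X_0X_1\cdots$ is the correct sequence, and the intervals form its only partition into blocks.
By~\eqref{eq:run}, the macrorun is therefore determined by $w$, so $\U$ is unambiguous.
Also, $\iota\in X_0=T_0$ gives $w\in\lang{\A}$.

Conversely, let $w\in\lang{\A}$.
Put $X_i=T_i$, take the partition into blocks from Lemma~\ref{lem:blocks}, and define triples on each of its blocks $[s,t]$ by~\eqref{eq:run}.
The triple at $t$ is in $F_u$.
For $s\leq i<t$, we have $X_i\cap G\subseteq Y^{t-1}_i\subseteq Y^t_i\subseteq X_i$.
The middle inclusion is strict, since by~\eqref{eq:rec} an equality would propagate back to $s$, where the two sets differ.
So the triple at $i$ is in $Q_u\setminus F_u$.
The condition $X_i\subseteq\pre_{w[i]}(X_{i+1})$ holds by consistency, and the update rule holds inside the blocks by~\eqref{eq:rec}.
The reset rule and the initial condition hold because every block has $Y^t_s=X_s$, and $\iota\in X_0$.
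The triples thus form a macrorun that visits $F_u$ at the end of every block, and $w\in\lang{\U}$.
\end{proof}

\begin{example}\label{ex:small}
Let $\Sigma=\{a\}$, $Q=\{q,r\}$, $\iota=q$, $F=\{r\}$, $\delta(q,a)=q\lor r$, and $\delta(r,a)=r$.
The correct guess is always $Q$, with $Y^t_t=\{r\}$ and $Y^t_i=Q$ for $i<t$.
Every interval $[s,t]$ with $s<t$ satisfies $Y^t_s=Q$, so the sets $Y$ alone would allow the move to $r$ to be postponed at will.
Only the intervals $[s,s+1]$ are blocks, and the accepting macrorun alternates between $(Q,Q,\{r\})$ and $(Q,\{r\},\emptyset)$.
\end{example}

\section{Complexity and Improvements}
\label{sec:complexity}

It remains to count the macrostates.

\begin{theorem}\label{thm:main}
For every AWA with $n$ states, one can construct an equivalent UBA with at most $4^n-3^n+2^n$ states.
This number is at most $4^n$ and at most $4\cdot\tpo(n)$.
\end{theorem}

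\begin{proof}
We take $\U$, whose transitions can be tested by evaluating the formulas of $\D$ on $X'$, $Y'$, and $Z'$.
Consider the triples with $X\cap G\subseteq Z\subseteq Y\subseteq X$, where $X$ is a guess.
Exactly one state of each pair $\{q,\dual{q}\}$ is in $G$.
If $X$ contains this one, then it lies in $Z$.
If $X$ contains the other, then that state lies in $Z$, in $Y\setminus Z$, or in $X\setminus Y$.
So there are $4^n$ such triples, of which $3^n$ have $Z=Y$.
Adding the $2^n$ accepting macrostates gives $|Q_u|=4^n-3^n+2^n$.

For $n=1,2,3$, this is $3,11,45$, while $\tpo(n)$ is $1,3,13$.
For $n\geq4$, we have $4^n\leq4\cdot\tpo(n)$, because $\tpo(4)=75$ and $\tpo(n)\geq n\cdot\tpo(n-1)$ (count the preorders with a single largest element).
\end{proof}

This completes the proof of the main theorem.
When the SCCs of $\A$ are small, the automaton can be reduced further by attending to one SCC at a time, an idea we take from~\cite{LSV23}.

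\begin{proposition}\label{prop:scc}
If the SCCs $C_0,\ldots,C_{m-1}$ of $\A$ have sizes $n_0,\ldots,n_{m-1}$, then $\A$ has an equivalent UBA with $\sum_{k<m}2^{n-n_k}(4^{n_k}-3^{n_k}+2^{n_k})$ states.
For an AVA, this is $\frac32\,n2^n$.
\end{proposition}

\begin{proof}
Let $G_k=G\cup\{q,\dual{q}\mid q\in Q\setminus C_k\}$.
Give each macrostate an index $k$, and read Definition~\ref{def:uba} with $G_k$ in place of $G$ for the macrostates with index $k$.
The index starts at $0$, and it increases by one modulo $m$ exactly on the transitions that leave an accepting macrostate.

Accordingly, consider the partitions of $\naturals$ whose $j$-th interval (counting from $0$) is a block with respect to $G_{j\bmod m}$.
Lemma~\ref{lem:blocks} holds for these partitions, too.
Uniqueness is unchanged.
For the correct sequence the required blocks exist, because enlarging $G$ only enlarges the sets $Y^t_i$.
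Given a partition, every infinite path of the DAG built in that proof visits each $G_k$ infinitely often.
The path eventually stays in some $C_k$ or in its dual copy, where $G_k$ and $G$ agree, so it visits $G$ infinitely often.
The proof of Theorem~\ref{thm:correct} now applies, with the appropriate $G_k$ on each interval.

In the count for index $k$, the pairs $\{q,\dual{q}\}$ with $q\in C_k$ behave as before.
Each other pair is contained in $G_k$ and contributes a factor of $2$.
\end{proof}

\begin{remark}\label{rem:constants}
The bounds also hold if the formulas of $\A$ contain true and false.
Replace these by an accepting sink $\top$ and a rejecting sink $\bot$.
Every correct guess contains $\top$ and $\dual{\bot}$, and accepting macroruns use only correct guesses, so we may delete the macrostates whose guess omits one of them.
As $\top,\dual{\bot}\in G$, the sinks then contribute a factor of $1$ to the count, and they need no index in Proposition~\ref{prop:scc}.
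\end{remark}

\section{Discussion}

Unambiguity compares only macroruns that start in initial macrostates, and our construction makes use of this: the blocks are laid out from position $0$, so the macrostate at position $i$ depends on the past as well as on the future.
In particular, $\U$ need not be backward deterministic in the sense of~\cite{CM03,PW17}.
In Example~\ref{ex:small}, the word $a^\omega$ is accepted from both macrostates of the macrorun.

Without the demand for unambiguity, $3^n$ states suffice to remove alternation~\cite{MH84}.
By Theorem~\ref{thm:main}, this demand raises the base to at most $4$ for weak automata.
We leave open whether the base $4$ is necessary.

\end{document}
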